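\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The critical exponent of integrability by compensation for Dirac type systems}
\author{Claude}
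\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We classify the integrability by compensation phenomena for first order elliptic systems $Af=Vf$ in $\R^m$, $m\ge2$. Here $A$ is any elliptic operator with constant coefficients, and the critical potential $V\in L^{m,q}$ obeys linear algebraic or differential constraints, for instance any constraints of constant rank. We show that all weak solutions gain integrability if and only if $q\le\kappa$, where $\kappa$ is an integer or $+\infty$, determined by explicit algebraic identities between the symbols. Every positive integer occurs for the Dirac operator, in every dimension. On the other hand, in dimension $m\ge5$ no irreducible system is sub-critical for potentials in $L^m$.}

\tableofcontents

\section{Introduction}

This paper addresses the question of which linear critical systems enjoy integrability by compensation. We answer it for systems of first order.

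The subject goes back to the estimates for Jacobians in \cite{We} and \cite{CLMS}. Rivi\`ere \cite{Riv1} discovered that the $W^{1,2}$ solutions of
\be\label{riv}
-\Delta u=\Omega\cdot\nabla u
\ee
in $2$ dimensions are continuous when $\Omega\in L^2$ is antisymmetric. Antisymmetric potentials were then shown to have the same effect in fourth order systems \cite{LR}, and in
\[
-\Delta v=\Omega\,v\quad\mbox{\cite{Riv2}},\qquad\quad(-\Delta)^{1/4}v=\Omega\,v\quad\mbox{\cite{DLR2}}.
\]
For first order systems antisymmetry is not enough \cite{Sh}, and other structures can replace it. Da Lio and Rivi\`ere \cite{DLR1} found one in $2$ dimensions, and extended it with Wettstein as follows. Let $C\ell_m$ be the Clifford algebra with anticommuting generators $e_1,\dots,e_m$, $e_i^2=-1$, and let $\p_L=\p_{x_0}-\sum_{i=1}^{m-1}e_i\p_{x_i}$.

\begin{Th}[\cite{DLRW}]\label{old}
Let $m=3,4$, and let $\beta=\beta_0+\sum_{i=1}^{m-1}\beta_ie_i\in W^{1,m/2}_{loc}(\R^m)$ satisfy
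\be\label{curl}
\p_{x_i}\beta_j=\p_{x_j}\beta_i\qquad(1\le i,j\le m-1).
\ee
Then every solution $f\in L^{m/(m-1)}(\R^m,C\ell_m)$ of
\be\label{dirac}
\p_Lf=\beta e_m\,f
\ee
belongs to $L^r_{loc}$ for all $r<\infty$.\hfill$\Box$
\end{Th}

The proof uses that $\beta$ lies in the Lorentz space $L^{m,2}$, and it is asked in \cite{DLRW} whether $L^m$ would suffice. The same space appears for \eqref{riv} in dimension $m\ge3$. Guo and Xiang \cite{GX} obtained conservation laws for $\Omega\in L^{m,2}$. Bayer \cite{Ba} proved regularity for $\Omega\in L^{m,q}$, $q\le2$, and showed that $2$ is optimal.

Each of these results concerns one particular structure. We consider an arbitrary elliptic operator
\[
A=\sum_{\mu=0}^{m-1}A_\mu\p_\mu,\qquad A_\mu\in M_n(\R),\qquad\sigma(\xi):=\sum_\mu A_\mu\xi_\mu\ \mbox{ invertible for }\xi\ne0,
\]
in dimension $m\ge2$, and the system
\be\label{main}
Af=Vf,\qquad V\in L^{m,q}_{loc},\quad f\in L^{m',q'}_{loc},\qquad1\le q<\infty .
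\ee
Primes denote conjugate exponents, so that the right-hand side is only in $L^1_{loc}$.

The constraints on $V$ are described by a space of test potentials
\[
\V=\{P(D)u\ :\ u\in C_c^\infty(\R^m,\R^{n_0})\},
\]
where $P(D)$ is a differential operator with real constant coefficients, homogeneous of order $\ell\ge0$, with values in $M_n(\R)$. Let $\V^q$ be the closure of $\V$ in $L^{m,q}(\R^m)$. We call $\V$ a {\it structure} if there is a linear operator $\Pi$ on matrix valued functions such that
\be\label{H}
\Pi\mbox{ is bounded on }L^r\mbox{ for }1<r<\infty,\qquad\Pi|_\V=\mathrm{Id},\qquad\Pi(L^{m,1})\subset\V^1 .
\ee
A potential $V\in L^{m,q}_{loc}$ on an open set {\it has the structure} $\V$ if near each point it is the sum of an element of $\V^q$ and of an $L^{2m}$ function. This covers all pointwise linear constraints, all constraints $B(D)V=0$ of constant rank, and also \eqref{curl}, which is not of constant rank (see Appendix \ref{appA}).

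Let $E$ be the fundamental solution of $A$ with Fourier transform $(i\sigma)^{-1}$. For $V$ small in $L^{m,1}$ we define the {\it monodromy} $\Phi(V)=I+\sum_{j\ge1}\Phi_j(V)\in M_n(\R)$ by
\be\label{Phi}
\Phi_j(V)=\int V(y_1)E(y_1-y_2)V(y_2)\cdots E(y_{j-1}-y_j)V(y_j)E(y_j)\,dy_1\cdots dy_j .
\ee
Its meaning is that the solution of $Af=Vf+c\,\delta_0$ behaves like $Ec$ at the origin and like $E\,\Phi(V)c$ at infinity. Let $\A\subset M_n(\R)$ be the unital algebra generated by all $\Phi_j(V)$, $V\in\V$. Choose a maximal chain of $\A$-invariant subspaces
\[
0=H_0\subset H_1\subset\dots\subset H_\nu=\R^n .
\]
We call the irreducible representations $\pi_i$ of $\A$ on $H_i/H_{i-1}$ the {\it factors}. Let $\kappa_i$ be the supremum of the integers $k\ge1$ for which $H_i/H_{i-1}$ has a scalar product such that
\be\label{orth}
\pi_i\Phi(tV)^T\ \pi_i\Phi(tV)=I+O(t^k)\quad\mbox{as }t\to0,\qquad\mbox{for every }V\in\V .
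\ee
The {\it critical exponent} of $(A,\V)$ is
\[
\kappa:=\min_i\kappa_i\ \in\{1,2,3,\dots\}\cup\{\infty\}.
\]
By the Jordan--H\"older theorem it does not depend on the chain. Condition \eqref{orth} is a system of identities between explicit rational functions of $\sigma$ and $P$; see \eqref{alg}. Our main result is the following.

\begin{Th}\label{thmain}
Let $A$ be elliptic, let $\V$ be a structure, and let $1\le q<\infty$.
\begin{itemize}
\item[(a)] If $q\le\kappa$ and $V$ has the structure $\V$, then every distributional solution of \eqref{main} belongs to $L^r_{loc}$ for all $r<\infty$.
\item[(b)] If $q>\kappa$, there are $V\in\V^q$ and $f\in L^{m',1}_{loc}(\R^m)$ such that $Af=Vf$ in $\mathcal D'(\R^m)$, while $f\notin L^r(B_\rho(0))$ for all $r>m'$ and $\rho>0$. The potential $V$ has compact support and arbitrarily small norm, and is smooth away from $0$. If $q\le m/2$, it also lies in $W^{1,m/2}$.\hfill$\Box$
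\end{itemize}
\end{Th}

In particular, the system is sub-critical for $V\in L^m$ and $f\in L^{m'}$ if and only if $\kappa\ge m$. For $m\ge3$ and $V\in W^{1,m/2}$ the condition is $\kappa\ge m/2$.

\begin{Rm}
For $k=2$, condition \eqref{orth} says that the matrices $v\,\sigma(\xi)^{-1}$, with $v$ in the range of $P(\xi)$, are antisymmetric on the factor. Thus any gain beyond the elementary case $q=1$ is due to a hidden antisymmetry, and extends automatically to $q=2$.\hfill$\Box$
\end{Rm}

The exponent $2$ is the first level of an infinite hierarchy. We write $\operatorname{Re}$ for the scalar part in a Clifford algebra.

\begin{Th}\label{thall}
Let $m\ge2$ and $k\ge2$, and put $y_1=1$, $y_2=\dots=y_k=e_1$. Consider the Dirac system
\be\label{chain}
\p_Lf_j=y_j\operatorname{Re}(\p_L\alpha_j\,f_{j+1}),\qquad j\in\Z/k\Z,
\ee
for $f_j:\R^m\to C\ell_{m-1}$, where the $\alpha_j$ are real functions. Its critical exponent is $k$.\hfill$\Box$
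\end{Th}

High exponents require both differential constraints and reducibility.

\begin{Th}\label{thrigid}
\begin{itemize}
\item[(a)] Let $\V=C^\infty_c(\R^m,\mathbb W)$ for a subspace $\mathbb W\subset M_n(\R)$. Then $\kappa\in\{1,2,\infty\}$. One has $\kappa\ge2$ if and only if, in some basis, all the matrices $v\,\sigma(\xi)^{-1}$, $v\in\mathbb W$, $\xi\neq0$, are block upper triangular with antisymmetric diagonal blocks. One has $\kappa=\infty$ if and only if they are all strictly upper triangular in some basis.
\item[(b)] If $m\ge3$ and $\A$ acts irreducibly on $\R^n$, then $\kappa\le4$. In particular, for $m\ge5$ every such system has singular $L^{m'}$ solutions with $V\in L^m$.\hfill$\Box$
\end{itemize}
\end{Th}

As an illustration, several questions raised in \cite{DLRW} are reduced to short computations with symbols.

\begin{Co}\label{cor}
\begin{itemize}
\item[(a)] For every $m\ge3$, the system \eqref{dirac} has $\kappa=2$ under the constraint \eqref{curl}, and $\kappa=1$ without it.
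\item[(b)] Consider, for $f:\R^3\to\mathbb H^2$ and with the quaternionic conjugation, the system
\be\label{quat}
\p_Lf=\begin{pmatrix}0&\beta\\-\beta&0\end{pmatrix}\bar f,\qquad\beta:\R^3\to\operatorname{span}\{1,i,j\}.
\ee
It has $\kappa=1$, so there are singular $L^{3/2}$ solutions with $\beta\in W^{1,3/2}$. Under the constraint $\beta=\p_L\alpha$, with $\alpha$ real, it has $\kappa=2$.\hfill$\Box$
\end{itemize}
\end{Co}

Let us describe the proof of Theorem \ref{thmain} and its sources. For part (a) we follow \cite{Riv1,Riv2} in seeking conservation laws from solutions of the adjoint system, but we use no Coulomb gauge. Our gauge is a product of almost orthogonal matrices, one for each scale, an idea which appears at the quadratic level in Tao's work on wave maps \cite{Tao}. Distant scales decouple exponentially, and the Schwarz lemma then turns \eqref{orth} into a sharp estimate. Only the diagonal blocks of the gauge are bounded, and we show that this is enough.

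In part (b), the singularity is governed by a linear dynamical system in $\log|x|$. This point of view is taken from the theory of scalar equations with rough coefficients \cite{MM,JMS}. We treat the potential as a control, and use a quantitative form of the Lie saturation technique of Jurdjevic and Kupka \cite{JK}. The main obstacle is that the first non-orthogonal term of $\Phi$ might always be dissipative. Proposition \ref{sign} shows that this never happens for operators of first order.

\section{The Monodromy}

The kernel $E$ is odd, homogeneous of degree $1-m$, and real analytic away from $0$. For row or matrix valued functions we set
\[
A^*w=-\sum_\mu\p_\mu w\,A_\mu,\qquad Th(x)=\int h(y)E(y-x)\,dy .
\]
Then $A^*Th=h$, and $TA^*w=w$ for $w\in C_c^\infty$. We use freely the H\"older and convolution inequalities in Lorentz spaces \cite{ON}. In particular $T$ maps $L^{m,1}$ boundedly into the continuous functions vanishing at infinity. Hence, for $V$ small in $L^{m,1}$, the {\it gauge equation}
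\be\label{gauge}
G_V=I+T(G_VV)
\ee
has a unique bounded solution, given by a Neumann series. With $V^\lambda:=\lambda V(\lambda\,\cdot)$ we have
\[
G_V(x)=\Phi(V(x+\cdot)),\qquad\Phi(V^\lambda)=\Phi(V).
\]
The space $\V$ is invariant under translations and dilations. Since the $\Phi_j$ are continuous on $L^{m,1}$, both \eqref{orth} and the relation $\Phi_j(V)\in\A$ extend to $V\in\V^1$.

\subsection{Algebraic Form of the Criterion}

Let $\xi_1,\dots,\xi_j\in\R^m$ have no vanishing subsum, and let $v_l$ belong to the range of $P(\xi_l)$. Summing over all permutations $\tau$, we put
\[
S_j=\sum_\tau v_{\tau(1)}\sigma(\xi_{\tau(1)})^{-1}\,v_{\tau(2)}\sigma(\xi_{\tau(1)}+\xi_{\tau(2)})^{-1}\cdots v_{\tau(j)}\sigma(\xi_1+\dots+\xi_j)^{-1}.
\]
For $J\subset\{1,\dots,j\}$ let $S_J$ be the same expression in the variables $(\xi_l,v_l)_{l\in J}$, with $S_\emptyset=I$. We have $\widehat{Th}=i\,\hat h\,\sigma^{-1}$. So the coefficient of $t_1\cdots t_j$ in $\Phi(\sum t_lV_l)$ is the absolutely convergent integral $i^j(2\pi)^{-mj}\int S_j\,d\xi$, with $v_l=\hat V_l(\xi_l)$. A distribution which vanishes on all tensor products of test functions is zero. It follows that the values of $\Phi_j$ and of $S_j$ have the same linear span, so that the latter generate $\A$. For the same reason, \eqref{orth} is equivalent to
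\be\label{alg}
\sum_{J\subset\{1,\dots,j\}}\pi_i(S_J)^T\,\pi_i(S_{J^c})=0\qquad\mbox{for }1\le j<k .
\ee

\subsection{The Sign of the Determinant}

\begin{Lm}\label{mult}
If $V,W\in C_c^\infty$ are small in $L^{m,1}$, and possibly complex valued, then $\Phi(V+W^\lambda)\to\Phi(V)\Phi(W)$ as $\lambda\to\infty$.
\end{Lm}
\pf{Lemma \ref{mult}} The function $g=G_V+\Phi(V)(G_{W^\lambda}-I)$ satisfies $g(0)=\Phi(V)\Phi(W)$ and
\[
g-I-T\big(g(V+W^\lambda)\big)=-T\big(\Phi(V)(G_{W^\lambda}-I)V+(G_V-\Phi(V))W^\lambda\big).
\]
Now $G_{W^\lambda}=G_W(\lambda\,\cdot)\to I$ boundedly on $\R^m\setminus\{0\}$, and $G_V$ is continuous at $0$. So the argument of $T$ on the right tends to $0$ in $L^{m,1}$. Hence $\|g-G_{V+W^\lambda}\|_\infty\to0$.\epf

Let $\pi$ be a factor of dimension $d$ which satisfies \eqref{orth} for some $k$. Then
\[
\log\det\pi\Phi(tV)=t^kF(V)+O(t^{k+1}),\qquad|\pi\Phi(tV)|_{HS}^2=d+2t^kF(V)+O(t^{k+1}),
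\]
where $F$ is a homogeneous polynomial of degree $k$ on $\V$, and $|\cdot|_{HS}$ is the Hilbert--Schmidt norm. If $\operatorname{supp}V\subset B_\rho(0)$, the average of $G_{tV}$ on $\p B_\rho(0)$ equals $I$, by \eqref{gauge} and Lemma \ref{newton} in the Appendix. Therefore
\be\label{MV}
\avg_{|x|=\rho}|\pi G_{tV}(x)-I|_{HS}^2=2t^k\avg_{|x|=\rho}F(V(x+\cdot))+O(t^{k+1}).
\ee

\begin{Prop}\label{sign}
If $F\le0$ on $\V$, then $F=0$.
\end{Prop}
\pf{Proposition \ref{sign}} For $k=1$ the function $F$ is linear, so we assume $k\ge2$. Let $\tilde F(u_1,\dots,u_k)$ be the symmetric multilinear form associated with $u\mapsto F(P(D)u)$.

\step1 {\it $\tilde F(u_1,\dots,u_k)=0$ if all the $u_j$ vanish near $0$.}

By \eqref{MV} and the sign assumption, $F(V(x+\cdot))=0$ for large $|x|$. This function of $x$ is a polynomial in the terms of the Neumann series of $G_V(x)$, so it is real analytic outside $\operatorname{supp}V$. Hence $F(V)=0$ whenever $0$ lies in the unbounded component of $\R^m\setminus\operatorname{supp}V$.

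If $\delta=\delta(k,m)$ is small, any $k$ closed balls $\bar B_{\delta|y_j|}(y_j)$, $y_j\ne0$, are missed by some ray from the origin. By polarization, $\tilde F=0$ if each $u_j$ is supported in such a ball. A partition of unity and multilinearity complete the step.

\step2 Apply Lemma \ref{mult} to $zV$ and $zW$ for small $z\in\C$. By Vitali's theorem the Taylor coefficients in $z$ converge. Thus $F(V+W^\lambda)\to F(V)+F(W)$ as $\lambda\to\infty$, and by dilation invariance also as $\lambda\to0$. Note that $(P(D)u)^\lambda=P(D)(\lambda^{1-\ell}u(\lambda\,\cdot))$. Taking the part linear in $W$ and polarizing in $V$, we obtain
\be\label{ends}
\tilde F\big(\lambda^{1-\ell}u(\lambda\,\cdot),u_2,\dots,u_k\big)\to0\qquad\mbox{as }\lambda\to0\mbox{ and as }\lambda\to\infty .
\ee

\step3 We prove by induction on $j$ that $\tilde F(u_1,\dots,u_k)=0$ if $u_{j+1},\dots,u_k$ vanish near $0$. The case $j=0$ is Step 1. Assume the case $j-1$, and fix $u_2,\dots,u_k$ with $u_{j+1},\dots,u_k$ vanishing near $0$. By symmetry, the distribution $u\mapsto\tilde F(u,u_2,\dots,u_k)$ is supported at the origin. So it is a finite sum $\sum c_\alpha\cdot\p^\alpha u(0)$. The expression in \eqref{ends} is then a Laurent polynomial in $\lambda$ which tends to zero at both ends. It vanishes identically, in particular at $\lambda=1$. The case $j=k$ is the proposition.\epf

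\section{Regularity for $q\le\kappa$}

In this section we fix the exponents
\[
p=4m,\qquad s=4m/5,\qquad\mbox{so that}\quad1/s=1/p+1/m .
\]

\subsection{Local Estimates for the Adjoint System}

We have $\|T\psi\|_p\lesssim\|\psi\|_s$ and $\|T(wU)\|_p\lesssim\|U\|_{m,\infty}\|w\|_p$. Let $U\in L^s$ be a possibly complex potential with $\|U\|_{m,\infty}\le\eps$, where $\eps$ is small in terms of $A$. For every row vector $b$ and every row valued $\psi\in L^s\cap L^{2m}$, there is then a unique $w\in b+L^p$ such that
\be\label{adj}
w=b+T(wU+\psi),\qquad\mbox{and}\qquad\|w-b\|_p\lesssim|b|\,\|U\|_s+\|\psi\|_s .
\ee
In particular \eqref{gauge} defines $G_U\in I+L^p$.

If also $U\in L^{2m}$, multiplication by $U$ maps $L^p$ into $L^{2m/3}\cap L^{4m/3}\subset L^{m,1}$, so $w$ is bounded and continuous. In that case we put $\Phi(U)=G_U(0)$. The function $z\mapsto\Phi(zU)$ is holomorphic as long as $\|zU\|_{m,\infty}$ is small, and it agrees with the series \eqref{Phi} near $z=0$.

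For a fixed centre $x$, we write $\bar w_\rho$ for the average of $w$ on $B_\rho=B_\rho(x)$, and $[w]_\rho=(\avg_{B_\rho}|w|^p)^{1/p}$.

\begin{Lm}\label{local}
The solution of \eqref{adj} satisfies, for all $\rho>0$ and $\lambda\ge1$,
\be\label{loc1}
[w-\bar w_\rho]_{\lambda\rho}\lesssim\lambda^{1/2}\big(\eps|\bar w_\rho|+\rho^{1/2}\|\psi\|_{2m}\big).
\ee
If moreover $\|U\|_{2m}\le\eps\rho^{-1/2}$, then
\be\label{loc2}
|w(x)-\bar w_\rho|\lesssim\eps|\bar w_\rho|+\rho^{1/2}\|\psi\|_{2m}.
\ee
\end{Lm}
\pf{Lemma \ref{local}} We split $w-b$ into three terms. The oscillation of $T\psi$ on $B_\rho$ is $\lesssim\rho^{1/2}\|\psi\|_{2m}$. Next, $[T(wU1_{B_{2\rho}})]_\rho\lesssim\eps[w]_{2\rho}$. Finally, since $|\nabla E(y)|\lesssim|y|^{-m}$, the oscillation of $T(wU1_{\R^m\setminus B_{2\rho}})$ on $B_\rho$ is
\[
\lesssim\rho\sum_{i\ge1}\avg_{B_{2^i\rho}}|wU|\lesssim\eps\sum_{i\ge1}2^{-i}[w]_{2^i\rho}.
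\]
Therefore
\be\label{osc}
[w-\bar w_\rho]_\rho\lesssim\eps\sum_{i\ge1}2^{-i}[w]_{2^i\rho}+\rho^{1/2}\|\psi\|_{2m}.
\ee
The number $\Theta=\sup_{l\ge0}2^{-l/2}[w-\bar w_{2^l\rho}]_{2^l\rho}$ is finite, and telescoping gives $[w-\bar w_\rho]_{2^l\rho}\lesssim2^{l/2}\Theta$. Applying \eqref{osc} at all the radii $2^l\rho$, we get $\Theta\lesssim\eps|\bar w_\rho|+\eps\Theta+\rho^{1/2}\|\psi\|_{2m}$. This proves \eqref{loc1}.

Under the additional hypothesis,
\[
\|T(wU1_{B_{2\rho}})\|_{L^\infty(B_\rho)}\lesssim\rho^{1/4}\|wU\|_{L^{4m/3}(B_{2\rho})}\lesssim\eps[w]_{2\rho}.
\]
So the right-hand side of \eqref{osc} also bounds $|w(x)-\bar w_\rho|$, and \eqref{loc2} follows from \eqref{loc1}.\epf

Apply the lemma to $w=bG$, where $G=G_U$. If $b\bar G_\rho=0$, then $w=0$ by \eqref{loc1}, and so $b=0$. Thus $\bar G_\rho$ is always invertible, and
\be\label{steps}
|\bar G_\rho^{-1}\bar G_{2\rho}-I|\lesssim\eps,\qquad\quad|\bar G_\rho^{-1}G(x)-I|\lesssim\eps\quad\mbox{if }\|U\|_{2m}\le\eps\rho^{-1/2}.
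\ee

\subsection{A Gauge with Bounded Diagonal Blocks}

We consider potentials $V_j$, of which the $j$-th lives at scale $2^{-j}$ in the sense that
\be\label{gam}
\gamma_j:=2^{j/4}\|V_j\|_s+2^{-j/2}\|V_j\|_{2m}\le\eps .
\ee
For integers $a,b$ let $V_{a,b}=\sum_{a\le j\le b}V_j$, which is zero if $a>b$. Then
\be\label{sums}
\|V_{a,b}\|_s\lesssim\eps2^{-a/4},\qquad\|V_{a,b}\|_{2m}\lesssim\eps2^{b/2},\qquad\|V_{a,b}\|_{m,\infty}\lesssim\eps .
\ee
For the last bound, estimate the measure of $\{|V_{a,b}|>\eps2^i\}$ by splitting the sum at $j=i$ and using the first two bounds. We introduce the increments
\[
N_{a,b}=\Phi(V_{a,b})\,\Phi(V_{a+1,b})^{-1},\qquad N_{a,a-1}=I .
\]

\begin{Lm}\label{dec}
If $\eps$ is small, these matrices are well defined for all complex $V_j$ satisfying \eqref{gam}, and
\[
|N_{a,b}-N_{a,b-1}|\lesssim2^{-(b-a)/9}\qquad(b\ge a).
\]
\end{Lm}
\pf{Lemma \ref{dec}} Let $G$ be the gauge of any sum of consecutive $V_j$ with $a\le j\le b$. By \eqref{adj} and \eqref{sums}, $|\bar G_{2^{-a}}-I|\lesssim\eps$ for every centre $x$. By \eqref{steps}, the matrices $G(x)$ and $\bar G_{2^{-i}}$, $a\le i\le b$, as well as their inverses, are therefore bounded by
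\[
K=(1+C\eps)^{b-a+2}.
\]
This settles the case $b=a$.

For $b>a$ write $L=V_a$, $M=V_{a+1,b-1}$ and $S=V_b$, and take all averages on balls centred at $0$. For $U\in\{M,M+S\}$ put
\[
N_U=\Phi(L+U)\Phi(U)^{-1},\qquad w_U=G_{L+U}-N_UG_U .
\]
We have to estimate $N_{M+S}-N_M$. The rows of $w_U$ vanish at $0$ and solve \eqref{adj} with the source $\psi=G_{L+U}L$, for which $\|\psi\|_{2m}\lesssim K2^{a/2}$. Use \eqref{loc2} at $\rho=2^{-b}$, and then \eqref{loc1} repeatedly with $\lambda=2$. Since $1+C\eps<\sqrt2$, this gives
\[
|(\overline{w_U})_{2^{-i}}|\lesssim K2^{(a-i)/2}\qquad(i\le b).
\]
On the other hand, for $U\in\{M,L+M\}$ the difference $G_{U+S}-G_U$ solves \eqref{adj} with potential $U+S$, zero constant term and source $G_US$. Its $L^p$ norm is $\lesssim K2^{-b/4}$, so its average on $B_{2^{-i}}$ is $\lesssim K2^{(i-b)/4}$. We now average the identity
\[
(N_{M+S}-N_M)G_M=w_M-w_{M+S}+(G_{L+M+S}-G_{L+M})-N_{M+S}(G_{M+S}-G_M)
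\]
on $B_{2^{-i}}$, with $i=\lfloor(a+b)/2\rfloor$. We obtain $|N_{M+S}-N_M|\lesssim K^42^{-(b-a)/8}$, which suffices for small $\eps$.\epf

From now on $\eps$ is fixed.

\begin{Prop}\label{diag}
Let $k\le\kappa$ be a positive integer. Let $V_j\in\V^1$, $j\ge a_0$, satisfy \eqref{gam} and $\sum\gamma_j^k<\infty$, and let $U=\sum_{j\ge a_0}V_j$. Then $G_U\in\A$ almost everywhere, and $\pi_iG_U\in L^\infty(\R^m)$ for every $i$.
\end{Prop}
\pf{Proposition \ref{diag}} Let $\pi$ be a factor, endowed with a scalar product for which \eqref{orth} holds. Let $N_{a,b}(z)$ be the increment associated with the potentials $zV_j$. By Lemma \ref{dec}, it is holomorphic and uniformly bounded on the disc
\[
|z|\le\eps/\max_{a\le j\le b}\gamma_j ,
\]
which contains $z=1$. It takes values in $\A\otimes\C$ for small $z$, hence on the whole disc. Put
\[
D_{a,b}(z)=\pi N_{a,b}(z)^T\,\pi N_{a,b}(z)-I,
\]
where the transposition is complex linear. Orthogonality modulo $z^k$ is preserved by products and inverses. So $D_{a,b}-D_{a,b-1}$ vanishes to order $k$ at $z=0$. By Lemma \ref{dec} it is $O(2^{-(b-a)/9})$ on the disc. The Schwarz lemma gives
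\[
|D_{a,b}(1)-D_{a,b-1}(1)|\lesssim\eps^{-k}\,2^{-(b-a)/9}\sum_{j=a}^b\gamma_j^k .
\]
The sum of the right-hand sides over all pairs $a_0\le a\le b$ is $\lesssim\eps^{-k}\sum\gamma_j^k$. Since $D_{a,a-1}=0$ and $\Phi(V_{a_0,b})=N_{a_0,b}N_{a_0+1,b}\cdots N_{b,b}$, we get in operator norm
\[
|\pi\Phi(V_{a_0,b})|^2\le\prod_{a=a_0}^b\big(1+|D_{a,b}(1)|\big)\le\exp\Big(C\eps^{-k}\sum_j\gamma_j^k\Big).
\]
The hypotheses are invariant under translations. Hence $G_{V_{a_0,b}}(x)$ lies in $\A$ and obeys the same bound for every $x$. Finally, as $b\to\infty$,
\[
\|G_U-G_{V_{a_0,b}}\|_p\lesssim\|U-V_{a_0,b}\|_s+\|U-V_{a_0,b}\|_{m,\infty}\|G_U-I\|_p\to0,
\]
because $\gamma_j\to0$.\epf

\subsection{Conservation Laws}

The off-diagonal blocks of $G_U$ may be unbounded, so we cannot simply multiply the equation by $G_U$.

\begin{Prop}\label{cons}
Let $U$ be as in Proposition \ref{diag}, and assume $U\in L^{m,q}$. Let $f\in L^{m',q'}$ have compact support and satisfy $Af=Uf+h$, where $h\in L^t$ for some $t>p'$. Then every solution $w$ of \eqref{adj} with $\psi\in C_c^\infty$ satisfies
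\[
\Lambda_w:=\sum_\mu\p_\mu(wA_\mu f)-wh+\psi f=0\qquad\mbox{in }\mathcal D'(\R^m).
\]
\end{Prop}
\pf{Proposition \ref{cons}} Let $\chi_\rho\ge0$, $\rho\le1$, be a standard mollifier supported in $B_\rho(0)$. Write $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$, where $\mathcal M$ is the maximal operator. Note that $Af\in L^1$. For smooth row valued $v$ we have
\be\label{leib}
\sum_\mu\p_\mu(vA_\mu f)=v\,Af-(A^*v)f .
\ee

\step1 {\it $\chi_\rho*\Lambda_w\to0$ almost everywhere.}

We have $A^*w=wU+\psi$, and $\nabla w\in L^{2m/3}_{loc}$ by Calder\'on--Zygmund theory. Let $v(y)=w(x)+\nabla w(x)(y-x)$. For almost every $x$, the Sobolev--Poincar\'e inequality gives $(\avg_{B_\rho(x)}|w-v|^{2m})^{1/2m}=o(\rho)$. So the contribution of $w-v$ to $\chi_\rho*\sum\p_\mu(wA_\mu f)(x)$ is $o(1)\,\mathcal M_{(2m)'}f(x)$. By \eqref{leib}, the contribution of $v$ tends for almost every $x$ to $(w\,Af-(A^*w)f)(x)=(wh-\psi f)(x)$.

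\step2 {\it There is $Q\in L^1_{loc}$, independent of $w$ and $\rho$, such that}
\be\label{dom}
|\chi_\rho*\Lambda_w(x)|\lesssim\Gamma\,\big(\chi_\rho*|Af|+Q\big)(x),\qquad\Gamma:=\Big|\avg_{B_\rho(x)}w\Big|+\|\psi\|_{2m}+\|\psi\|_\infty .
\ee

By \eqref{loc1}, $[w]_{2\rho}\lesssim\Gamma$. Let $w'=T((wU+\psi)1_{B_{2\rho}})$. As $T$ maps $L^{2m/3}$ to $L^{2m}$,
\[
\Big(\avg_{B_{2\rho}}|w'|^{2m}\Big)^{1/2m}\lesssim\Gamma\rho\Big(1+\big(\avg_{B_{2\rho}}|U|^s\big)^{1/s}\Big).
\]
The right-hand side is $\lesssim\Gamma\rho(1+\mathcal M_sU(x))$. It is also $\lesssim\Gamma$, because $U\in L^{m,\infty}$. The function $v=w-w'$ solves $A^*v=0$ in $B_{2\rho}$, so it is smooth there and $|v|\lesssim\Gamma$ on $B_\rho$. For $v$ we use \eqref{leib}, and for $w'$ we put the derivative on $\chi_\rho$. This gives \eqref{dom} with
\[
Q=(1+\mathcal M_sU)\,\mathcal M_{(2m)'}f+\mathcal M_{p'}h .
\]
Since $s<m$ and $(2m)'<m'$, we have $\mathcal M_sU\in L^{m,q}$ and $\mathcal M_{(2m)'}f\in L^{m',q'}$. Also $\mathcal M_{p'}h\in L^t$. Hence $Q\in L^1_{loc}$.

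\step3 Let $G=G_U$. The functions $\chi_\rho*|Af|$ converge in $L^1$, and $\Lambda_w$ is linear in $(w,\psi)$. By dominated convergence, Steps 1 and 2 therefore give the following criterion. {\it Suppose that for every ball $B$ of radius at most $1$ there is a row $b_B$ such that $\Lambda_{b_BG}=0$ and $|\avg_B(w-b_BG)|\le C$, with $C$ independent of $B$. Then $\Lambda_w=0$.}

Let $H_i^\perp$ be the space of rows which annihilate $H_i$. We prove by descending induction that $\Lambda_{bG}=0$ for $b\in H_i^\perp$. This is trivial for $i=\nu$. Assume it for $i$, and let $b\in H_{i-1}^\perp$. The matrix $\bar G=\avg_BG$ is an invertible element of $\A$, so $H_i^\perp\bar G=H_i^\perp$. The restriction of $b\bar G$ to $H_i$ is given by $b\circ\pi_i(\bar G)$, and is uniformly bounded by Proposition \ref{diag}. Extend it to a uniformly bounded row $c$. Then $b\bar G-c\in H_i^\perp$, so $b\bar G-c=b_B\bar G$ for some $b_B\in H_i^\perp$. The criterion applies.

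Thus $\Lambda_{bG}=0$ for all $b$. For a general $w$ we use the criterion with $b_B=(\avg_Bw)\,\bar G^{-1}$.\epf

\subsection{The Proof of Theorem \ref{thmain} (a)}

Let $k=\lceil q\rceil$, so that $k\le\kappa$. Near a given point we have $V-W\in L^{2m}$ for some $W\in\V^q$. Let $W^*$ be the decreasing rearrangement of $|W|$, and set
\[
\Sigma_j=\{W^*(2^{-(j-1)m})<|W|\le W^*(2^{-jm})\},\qquad V_j=\Pi(W1_{\Sigma_j}),\qquad j\in\Z .
\]
By \eqref{H} and interpolation, $V_j\in\V^1$ and $\sum V_j=\Pi W=W$ in $L^{m,q}$. Since $|\Sigma_j|\lesssim2^{-jm}$, we have $\gamma_j\lesssim2^{-j}W^*(2^{-jm})$. Thus $(\gamma_j)\in\ell^q\subset\ell^k$. Choose $a_0$ such that $\gamma_j\le\eps$ for $j\ge a_0$, and let $U=\sum_{j\ge a_0}V_j$. Then $W-U\in L^{2m}$.

For a cut-off function $\zeta$ supported near the point,
\[
A(\zeta f)=U\zeta f+h,\qquad h=(V-U)\zeta f+\sigma(\nabla\zeta)f .
\]
Here $h\in L^t$ for all $t<(2m)'$, and $p'<(2m)'$. Given $\psi\in C_c^\infty$, let $w$ solve \eqref{adj} with $b=0$. By Proposition \ref{cons},
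\[
\Big|\int\psi\,\zeta f\Big|=\Big|\int wh\Big|\lesssim\|\psi\|_s\|h\|_{p'} .
\]
Hence $f\in L^{s'}_{loc}$, and $s'>m'$.

The rest is the usual bootstrap. Suppose $f\in L^{r_0}_{loc}$ with $r_0>m'$, and let $r_0<r_1<\infty$ with $1/r_1\ge1/r_0-1/m$. On a small ball $B$, the norm $\|V1_B\|_{m,\infty}$ is so small that $g\mapsto E*(V1_Bg)$ is a contraction of both $L^{r_0}$ and $L^{r_1}$. For $\zeta\in C_c^\infty(B)$ we have
\[
\zeta f-E*(V1_B\zeta f)=E*(\sigma(\nabla\zeta)f)\in L^{r_0}\cap L^{r_1}.
\]
So $\zeta f\in L^{r_1}$, and finitely many such steps reach any finite exponent.\epf

\section{Singular Solutions for $q>\kappa$}

We shall find a sequence of small test potentials whose monodromies have an orbit tending to zero. Placed at widely separated scales, they will remove the Dirac mass of a fundamental solution.

\subsection{Expanding Products}

Let $\pi$ be a factor, of dimension $d$, whose exponent $k=\kappa_i$ is smaller than $q$. Let $\mathcal W$ be the set of $W\in\V$ supported in $B_1(0)$ with $\|W\|_{C^1}\le1$. A {\it word} is a finite sequence $(t_1W_1,\dots,t_LW_L)$, with $W_j\in\mathcal W$ and $|t_j|$ below a fixed small constant. Its {\it length} is $L$, its {\it cost} is $\sum|t_j|^q$, and its {\it value} is
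\[
g=\pi\Phi(t_1W_1)\cdots\pi\Phi(t_LW_L).
\]
Its {\it height} is the largest norm of a product of consecutive terms of $g$. By dilation invariance, for fixed $V\in\V$ the matrix $\pi\Phi(tV)$ is the value of a word of length one and cost $O(|t|^q)$.

We call $X\in M_d(\R)$ {\it reachable} if there is $C$ with the following property. For all $\tau\in[0,1]$ and $0<\delta<1/C$, some word of length $\le\delta^{-C}$, height $\le C$ and cost $\le\delta$ has value within $\delta$ of $e^{\tau X}$. Let $\h$ be the set of reachable matrices. We also write
\[
\log\pi\Phi(tV)=\sum_{j\ge1}t^jZ_j(V).
\]

\begin{Lm}\label{reach}
\begin{itemize}
\item[(i)] $\h$ is a convex cone. For fixed $X_1,\dots,X_l\in\h$, one constant $C$ serves for all the matrices $\sum\lambda_iX_i$ with $0\le\lambda_i\le1$.
\item[(ii)] If $\pm X,\pm Y\in\h$, then $[X,Y]\in\h$.
\item[(iii)] If $X\in\h$ and $e^{\tau X}$ is bounded for $\tau\in\R$, then $-X\in\h$.
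\item[(iv)] If $j<q$ and $\pm Z_1(V),\dots,\pm Z_{j-1}(V)\in\h$, then $Z_j(V)\in\h$.
\end{itemize}
\end{Lm}
\pf{Lemma \ref{reach}} Suppose that all products of consecutive terms of $g_1\cdots g_N$ have norm at most $R\ge1$, and perturb each term by at most $\delta'\le1/(2NR)$. Expanding, we see that each of these products changes by at most
\be\label{pert}
R\big((1+\delta'R)^N-1\big)\le2NR^2\delta' .
\ee
In each formula below we take $N\le\delta^{-C}$, and replace every exponential on the left by a word with error and cost at most $\delta^2/N$. By \eqref{pert}, the concatenated word has the required length, height, cost and value.

Items (i) and (ii) follow from
\[
\Big(\prod_ie^{\tau\lambda_iX_i/N}\Big)^N=e^{\tau\sum\lambda_iX_i}+O(N^{-1}),\qquad\big(e^{tX}e^{tY}e^{-tX}e^{-tY}\big)^N=e^{\tau[X,Y]}+O(N^{-1/2}),
\]
where $t=(\tau/N)^{1/2}$. In (iii), Dirichlet's approximation theorem gives an integer $1\le N\le\delta^{-C}$ with $|e^{NX}-I|\le\delta^2$. Then $(e^X)^{N-1}e^{(1-\tau)X}=e^{-\tau X}+O(\delta^2)$.

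In (iv) put $t=(\tau/N)^{1/j}$ and $Y=\sum_{i<j}t^iZ_i(V)$. By (i), $-Y$ is reachable uniformly in $t$. Since $e^{-Y}\pi\Phi(tV)=I+t^jZ_j(V)+O(t^{j+1})$, we have
\[
\big(e^{-Y}\pi\Phi(tV)\big)^N=e^{\tau Z_j(V)}+O(N^{-1/j}).
\]
The $N$ terms $\pi\Phi(tV)$ have total cost $O(N^{1-q/j})$, which is a negative power of $N$.\epf

\begin{Prop}\label{expand}
There is $C$ such that, for every small $\theta>0$ and every $z\in\R^d$, some word of length and height $\le\theta^{-C}$ and of cost $\le\theta$ has a value $g$ with $|gz|\ge3|z|$.
\end{Prop}
\pf{Proposition \ref{expand}}
\step1 {\it For some $X\in\h$, the family $(e^{\tau X})_{\tau\ge0}$ is unbounded.}

By \eqref{orth}, the $Z_j(V)$ with $j<k$ are antisymmetric. By induction, (iv) and (iii) show that $\pm Z_j(V)\in\h$ for $j<k$, and that $Z_k(V)\in\h$.

Suppose that the assertion is false. Then the eigenvalues of every $X\in\h$ have non-positive real parts. In particular $F(V)=\tr Z_k(V)\le0$ for all $V\in\V$, and Proposition \ref{sign} gives $F=0$. So the set $\mathfrak g=\{X\in\h:\tr X=0\}$ contains all the $Z_j(V)$ with $j\le k$.

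Every $X\in\mathfrak g$ has imaginary spectrum, and is semisimple because $(e^{\tau X})_{\tau\ge0}$ is bounded. By (i)--(iii), $\mathfrak g$ is a Lie algebra, and the invariant form $-\tr(XY)$ is positive definite on it. Hence $\mathfrak g$ is the direct sum of its centre and of a compact semisimple algebra. The centre generates a bounded group, and the semisimple part generates a compact group by Weyl's theorem. So all the elements of $\mathfrak g$ are antisymmetric for one scalar product. For this scalar product \eqref{orth} holds with $k+1$, which contradicts the definition of $k$.

\step2 By the Jordan form, $|e^{\tau X}|\gtrsim\tau$ for large $\tau$. Given a large $R$, let $N\lesssim R$ be the first integer with $|e^{NX}|\ge R$. Concatenate $N$ words which approximate $e^X$ with $\delta=R^{-4}$. By \eqref{pert} we get a word of length and height $\le R^C$ and cost $\le1/R$, whose value $g_1$ has norm at least $R/2$. So there is a unit vector $y$ such that $|g_1z'|\ge\frac R2|\langle y,z'\rangle|$ for all $z'$.

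\step3 The algebra $\pi(\A)$ is spanned by finitely many products $B_1,\dots,B_l$ of matrices $\pi\Phi_j(V)$, the empty product included. By irreducibility and compactness, $\max_i|\langle y,B_iz\rangle|\ge c>0$ for all unit vectors $y,z$. Moreover
\[
\pi\Phi_j(V)=\frac1{j!\,\theta^j}\sum_{i=0}^j(-1)^{j-i}\binom ji\,\pi\Phi(i\theta V)+O(\theta).
\]
Insert this in the $B_i$ and expand. We find a word of bounded length and cost $O(\theta^q)$ whose value $g_0$ satisfies $|\langle y,g_0z\rangle|\ge\theta^{C_0}|z|$, with $C_0\ge1$ independent of $y$, $z$ and $\theta$. Since $q>1$, it remains to take $R=\theta^{-C_0-1}$ and $g=g_1g_0$.\epf

\subsection{A Decaying Orbit}

\begin{Prop}\label{orbit}
Let $q>\kappa$. There are $W_j\in\mathcal W$ and $t_j\in\R$, $j\ge1$, with $\sum|t_j|^q$ arbitrarily small, and nonzero vectors $c_j\in\R^n$, $j\ge0$, such that
\[
c_{j-1}=\Phi(t_jW_j)\,c_j,\qquad|c_j|=O(j^{-N})\quad\mbox{for every }N .
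\]
\end{Prop}
\pf{Proposition \ref{orbit}} Let $i$ be the \underbar{least} index with $\kappa_i<q$, and let $\pi=\pi_i$. For each integer $J>J_0$, with $J_0$ large, apply Proposition \ref{expand} with $\theta=J^{-2}$. By compactness of the sphere, finitely many of the resulting words suffice to double the length of any vector.

Start from a nonzero vector at a late stage, choose the words backwards down to the stage $J_0+1$, and normalize the last vector obtained. A diagonal argument then produces words with values $g_J$, and nonzero vectors $z_J$, such that
\[
z_{J-1}=g_Jz_J,\qquad|z_J|\le\tfrac12|z_{J-1}|\qquad\mbox{for all }J>J_0 .
\]
Concatenate these words into one sequence $(t_jW_j)$, and put $\Gamma_j=\Phi(t_jW_j)$. The total cost is at most $1/J_0$. We obtain nonzero vectors $\bar c_j\in H_i/H_{i-1}$ with $\bar c_{j-1}=\pi(\Gamma_j)\bar c_j$. If $j$ belongs to the $J$-th word, then $j\le J^C$ and $|\bar c_j|\lesssim J^C2^{-J}$. So $\bar c_j$ decays faster than any power of $j$.

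It remains to lift this orbit. For $i'<i$ we have $\kappa_{i'}\ge q$, so $|\pi_{i'}(\Gamma_j)|\le1+C|t_j|^q$ in a suitable Euclidean norm. All products of consecutive $\pi_{i'}(\Gamma_j)$ are therefore bounded. By block triangularity, a product of $L$ consecutive $\Gamma_j$ has norm $O(L^\nu)$ on $H_{i-1}$. Choose lifts $\hat c_j\in H_i$ with $|\hat c_j|\lesssim|\bar c_j|$, and let $d_j=\Gamma_j\hat c_j-\hat c_{j-1}\in H_{i-1}$. Then the vectors
\[
c_j=\hat c_j+\sum_{l>j}\Gamma_{j+1}\cdots\Gamma_{l-1}\,d_l
\]
have the required properties.\epf

\subsection{The Proof of Theorem \ref{thmain} (b)}

Take $t_j$, $W_j$, $c_j$ from Proposition \ref{orbit}. Set
\[
r_j=4^{-j^2},\qquad V_j=\frac{t_j}{r_j}\,W_j\Big(\frac\cdot{r_j}\Big),\qquad V=\sum_{j\ge1}V_j .
\]
We have $|V_j|\le|t_j|r_j^{-1}1_{B_{r_j}}$, and the radii are lacunary. So the series converges in $L^{m,q}$, with $\|V\|_{m,q}\lesssim\|t\|_{\ell^q}$. If $q\le m/2$, we get in the same way $\|\nabla V\|_{m/2}\lesssim\|t\|_{\ell^{m/2}}<\infty$. Thus $V$ has the stated properties.

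\step1 {\it One scale.} We have
\[
\int_{B_1}|x-y|^{1-m}|y|^{1-m}\,dy\lesssim|x|^{1-m}\min(1,|x|^{1/2}).
\]
Hence the equation $f_j=Ec_j+E*(V_jf_j)$ can be solved by a Neumann series, with $|f_j|\lesssim|c_j||x|^{1-m}$. Comparing this series with \eqref{Phi}, we see that $c_j+\int V_jf_j=\Phi(V_j)c_j=c_{j-1}$. Therefore
\be\label{one}
\begin{aligned}
|f_j-Ec_j|&\lesssim|c_j|\,|x|^{1-m}\min\big(1,(|x|/r_j)^{1/2}\big),\\
|f_j-Ec_{j-1}|&\lesssim|c_j|\,|x|^{1-m}\min(1,r_j/|x|).
\end{aligned}
\ee

\step2 {\it An approximate solution.} Let $\tilde f=\sum_{j\ge1}(f_j-Ec_j)$. Then $A\tilde f=\sum V_jf_j$ in $\mathcal D'(\R^m)$, and this series converges in $L^1$. Because $c_j\to0$, we have for every $j\ge1$
\be\label{tele}
\tilde f-f_j=\sum_{1\le i<j}(f_i-Ec_i)+\sum_{i>j}(f_i-Ec_{i-1}).
\ee
Consider the error $h=V\tilde f-A\tilde f=\sum_jV_j(\tilde f-f_j)$ on the annulus $R_l=\{r_{l+1}<|x|\le r_l\}$, $l\ge1$. Only the terms $j\le l$ contribute. By \eqref{one} and \eqref{tele}, the terms $j<l$ add up to $O(|x|^{1-m}/r_{l-1})$, and the term $j=l$ is
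\[
\lesssim r_l^{-1}|x|^{1-m}\big((r_l/r_{l-1})^{1/2}+r_{l+1}/|x|\big).
\]
Consequently $|h|\lesssim\omega$, where
\[
\omega(x)=2^{-l}|x|^{-m}(|x|/r_l)^{1/2}\ \mbox{ on }R_l,\qquad\omega(x)=0\ \mbox{ for }|x|>r_1 .
\]

\step3 {\it Correction.} We have $\int_{R_i}\omega\lesssim2^{-i}$ and $r_{l-1}\ge2^lr_l$. Treating separately the regions $|y|<|x|/2$, $|x|/2\le|y|\le2|x|$ and $|y|>2|x|$, we get
\be\label{conv}
\int|x-y|^{1-m}\omega(y)\,dy\lesssim2^{-l}|x|^{1-m}\qquad(x\in R_l).
\ee
Moreover $|V|\lesssim\|t\|_{\ell^\infty}/r_l$ on $R_l$. So the operator $g\mapsto V(E*g)$ has norm $\lesssim\|t\|_{\ell^\infty}$ on the space of functions bounded by a multiple of $\omega$, with a constant depending only on $A$. We can thus solve $g=h+V(E*g)$ with $|g|\lesssim\omega\in L^1$. The function
\[
f=\tilde f+E*g
\]
satisfies $Af=Vf$ in $\mathcal D'(\R^m)$, and is locally bounded away from $0$.

\step4 {\it Size of the solution.} By \eqref{one}, \eqref{tele} and \eqref{conv}, on $R_l$ we have
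\be\label{asy}
|f-Ec_l|\lesssim|x|^{1-m}\Big(2^{-l}+|c_l|\Big(\frac{|x|}{r_l}\Big)^{1/2}+\frac{r_{l+1}}{|x|}\sum_{i>l}|c_i|\Big).
\ee
The $L^{m',1}$ norm of $|x|^{1-m}1_{R_l}$ is $O(l)$, and the $c_l$ decay faster than any power. Hence $f\in L^{m',1}_{loc}$.

Let $\rho_l=(r_lr_{l+1})^{1/2}$. For $\rho_l\le|x|\le2\rho_l$, the right-hand side of \eqref{asy} is $O(2^{-l}|x|^{1-m})$. On the other hand $|c_l|\ge(2/3)^l|c_0|$, because every $\Phi(t_jW_j)$ is close to $I$. Also $\int_{\rho<|x|<2\rho}|Ec|\gtrsim\rho|c|$, by homogeneity and because $A(Ec)=c\,\delta_0$. So for large $l$,
\[
\int_{B_{2\rho_l}}|f|\gtrsim(2/3)^l\rho_l .
\]
If $f$ were in $L^r$ near $0$ for some $r>m'$, this integral would be $O(\rho_l^{1+\delta})$ for some $\delta>0$. That is impossible, since $\rho_l\le4^{-l^2}$. The proof of Theorem \ref{thmain} is complete.\epf

\section{Computation of the Critical Exponent}

\subsection{The Proof of Theorem \ref{thall}}

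Here $P(D)$ maps $(\alpha_1,\dots,\alpha_k)$ to the potential of \eqref{chain}. Its symbol is injective, so it defines a structure. We regard $\operatorname{Re}$ as a row vector $\epsilon$, so that $\epsilon y_1=1$ and $\epsilon y_j=0$ for $2\le j\le k$. We let $\sigma$ and $T$ refer to one copy of $\p_L$. A row $w=(w_1,\dots,w_k)=bG_V$ solves
\[
w_{j+1}=b_{j+1}+T\big((w_jy_j)\,\epsilon\,\sigma(\nabla\alpha_j)\big),\qquad\mbox{and}\qquad T(\epsilon\,\sigma(\nabla\alpha_j))=-\alpha_j\epsilon .
\]
Consider the spaces of rows
\[
\mathcal N_0=\{b:\ b_1=0,\ b_2,\dots,b_k\in\R\epsilon\}\ \subset\ \mathcal N=\{b:\ b_ky_k=0\}.
\]
For $b\in\mathcal N$ the solution is $w_{j+1}=b_{j+1}-(b_jy_j)\alpha_j\epsilon$, because all the functions $w_jy_j$ are then constant. So $\Phi(V)$ acts as the identity on $\mathcal N_0$ and on $\mathcal N/\mathcal N_0$.

The space $\mathcal N$ has codimension one. By duality, there is thus only one factor left. It is given by the scalar $w_k(0)y_k$, where $b=(0,\dots,0,b_k)$ and $b_ky_k=1$. The term of order $j$ of this $w$ sits in the slot $j$ modulo $k$. So for the potential $tV$ the scalar equals $1+t^kF(V)+O(t^{2k})$, where $F$ is multilinear in the $\alpha_j$ and has the symbol
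\[
(-1)^k\prod_{j=1}^{k-1}\operatorname{Re}\big(\sigma(\xi_j)\,\sigma(\xi_k+\xi_1+\dots+\xi_j)^{-1}e_1\big).
\]
Each term of the product is a nonzero rational function: it equals $1$ when the first symbol is $-e_1$ and the second is $1$. Hence $F\ne0$, and $\kappa=k$.\epf

The value $\kappa=1$ is attained by $\p_Lf=(\p_L\alpha)f$, for which $\Phi=e^{-\alpha(0)}I$.

\subsection{The Proof of Theorem \ref{thrigid}}

The left-hand side of \eqref{MV} is $O(t^k)$. This has the following consequence. If $V\in\V$ is supported in $B_\rho(0)$, then
\be\label{ext}
\pi_i\Phi_j(V(x+\cdot))=0\qquad\mbox{for }|x|\ge\rho\mbox{ and }1\le j<\kappa_i/2 .
\ee

(a) By the formula for $S_j$, the matrices $v\,\sigma(\xi)^{-1}$ generate $\A$. The criterion for $\kappa\ge2$ is then \eqref{alg} with $j=1$, since antisymmetry passes to invariant subspaces and to quotients. Suppose $\kappa\ge3$. We apply \eqref{ext} with $j=1$ to potentials tending to $v\,\delta_0$, and get $\pi_i(vE(x))=0$ for $x\ne0$. Taking Fourier transforms, $\pi_i(v\,\sigma^{-1})=0$ for all $i$, so the generators are strictly triangular. Conversely, if they are strictly triangular, then $\pi_i\Phi=I$ for all $i$, and $\kappa=\infty$.

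(b) Suppose $\kappa\ge5$. Let $V,W\in\V$ and $W_z=W(\cdot-z)$. By \eqref{ext} with $j=1$, the functions $TV$ and $TW$ have compact support. So the continuous function
\[
(x,z)\mapsto T\big((TV)\,W_z+(TW_z)\,V\big)(x)
\]
vanishes for large $|z|$. By \eqref{ext} with $j=2$ and polarization, it has compact support in $\R^{2m}$. Its Fourier transform is therefore entire. Up to a sign and a linear change of variables, this transform is $S_2(\xi,\hat V(\xi);\eta,\hat W(\eta))$.

Let $P_1,\dots,P_{n_0}$ be the components of $P$. Take $V=P_l(D)u$ and $W=P_{l'}(D)u$, with $u$ scalar and $\hat u(0)\ne0$. The homogeneous function $S_2(\xi,P_l(\xi);\eta,P_{l'}(\eta))$ is then analytic at the origin, so it is a polynomial. Fix $\xi,\eta\ne0$, and put $a=P_l(\xi)\sigma(\xi)^{-1}$ and $b=P_{l'}(\eta)\sigma(\eta)^{-1}$. At the frequencies $(\lambda\xi,\eta)$ the polynomial equals
\[
\lambda^{\ell-1}\big(ba+[a,b]\,\sigma(\eta)\,\sigma(\lambda\xi+\eta)^{-1}\big).
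\]
So the rational function $\lambda\mapsto[a,b]\,\sigma(\eta)\sigma(\lambda\xi+\eta)^{-1}$ has no pole in $\C\setminus\{0\}$. It equals $[a,b]$ at $0$ and vanishes at infinity. Hence $[a,b]=0$.

Thus all the values of all the functions $TV$, $V\in\V$, commute. It follows that $G_V=e^{TV}$, so $\A$ is commutative, and irreducibility forces $n\le2$. But ellipticity implies $n\ge m\ge3$, because $\xi\mapsto\sigma(\xi)y$ is injective for $y\ne0$. This is a contradiction.\epf

\subsection{Examples}

\begin{Lm}\label{test}
If some value of $S_1$ has an eigenvalue outside $i\R$, then $\kappa=1$. If all the values of $S_1$ are antisymmetric, and some $P_l(\xi)\sigma(\xi)^{-1}$ is not a polynomial, then $\kappa=2$.
\end{Lm}
\pf{Lemma \ref{test}} The first assertion follows from \eqref{alg}. In the second case, the matrices $TV(x)$ are antisymmetric and preserve the $H_i$. So they are block diagonal in an adapted orthonormal basis, and $\kappa\ge2$. If $\kappa\ge3$, then $TV$ has compact support for every $V\in\V$, by \eqref{ext}. As above, this makes every $P_l\sigma^{-1}$ a polynomial.\epf

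\pf{Corollary \ref{cor}} (a) Write $\sigma(\xi)=\xi_0-\xi'$, with $\xi'=\sum_{i=1}^{m-1}\xi_ie_i$. Then $S_1$ is the left multiplication by
\[
\beta e_m\,\sigma(\xi)^{-1}=|\xi|^{-2}\,\beta\,(\xi_0-\xi')\,e_m .
\]
Under \eqref{curl} we have $\beta=\beta_0+\lambda\xi'$. So this element is a combination of $e_m$ and of the $e_ie_m$, $i<m$, all of which act antisymmetrically. For $\beta=\xi_0$ it is not a polynomial. Hence $\kappa=2$. Without \eqref{curl} we may take $\beta=e_1$, $\xi_0=0$, $\xi'=e_2$. We get $-e_1e_2e_m$, whose square is $1$. Hence $\kappa=1$.

(b) Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $S_1f=|\xi|^{-2}J\beta\bar f\sigma(\xi)$. For $\beta=i$ and $\sigma(\xi)=1$, the square of this map is the identity on $(\R j+\R k)^2$. So $\kappa=1$. If $\beta=\p_L\alpha$, then $S_1$ is a multiple of $f\mapsto J\theta\bar f\theta$, where $\theta=\sigma(\xi)/|\xi|$. The map $f\mapsto\theta\bar f\theta$ is symmetric and commutes with $J$, so $S_1$ is antisymmetric. This symbol is homogeneous of degree $0$ and not constant, so $\kappa=2$.\epf

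\begin{Rm}
The system \eqref{riv}, for $u$ with $N\ge2$ components, is of the form \eqref{main}. One takes $f=du$ and $A=d+d^*$ on $\R^N$-valued forms of all degrees. The matrices $v\,\sigma(\xi)^{-1}$ take their values in the $0$-forms, on which they act as $\pm\Omega\cdot\xi/|\xi|^2$. Theorem \ref{thrigid} (a) gives $\kappa=2$, in agreement with \cite{Riv1} and \cite{Ba}.\hfill$\Box$
\end{Rm}

\section{Perspectives}

We do not know whether the bound $\kappa\le4$ in Theorem \ref{thrigid} (b) is attained.

A classification for operators of higher order will have to take a different form. Proposition \ref{sign} rests on Lemma \ref{newton}, which is false for the Newtonian kernel. For the system $-\Delta v=\Omega v$, the gauge is indeed bounded in \cite{Riv2} by the maximum principle, and it is pointed out there that this mechanism differs from compensation. Theorem \ref{thmain} shows that for operators of first order, orthogonality of the monodromy is the only mechanism.

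\appendix

\section{Differential Constraints}\label{appA}

Suppose that $P(\xi)$ has constant rank for $\xi\ne0$. Let $\Pi$ be the Fourier multiplier given by the orthogonal projection on the range of $P(\xi)$. It is the identity on $\V$, and it is bounded on $L^r$ by Mikhlin's theorem. The Schwartz functions $V$ with compact spectrum in $\R^m\setminus\{0\}$ are dense in $L^{m,1}$. For these, $\Pi V=P(D)u$ with $u$ a Schwartz function, so $\Pi V\in\V^1$. This proves \eqref{H}. Pointwise constraints are the case $\ell=0$.

Let now $B(D)$ be a homogeneous operator of constant rank and of order $b\ge1$. By a theorem of Rai\c t\u a \cite{Ra}, there is a homogeneous polynomial $P$ whose range at each $\xi\ne0$ is $\ker B(\xi)$. The elements of $\V^q$ satisfy $B(D)V=0$. Conversely, let $V\in L^{m,q}_{loc}$ satisfy $B(D)V=0$ in an open set, and let $\zeta$ be a cut-off function. Then $\Pi(\zeta V)\in\V^q$. Moreover
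\[
(1-\Pi)(\zeta V)=B(D)^\dagger B(D)(\zeta V)=B(D)^\dagger\sum_{|\alpha|<b}\p^\alpha(\zeta_\alpha V),
\]
where $\dagger$ denotes the pseudo-inverse and the coefficients $\zeta_\alpha$ are in $C^\infty_c$. The high frequency part of this function lies in $W^{1,2m/3}\subset L^{2m}$. The low frequency part lies in $L^{2m}$ by Bernstein's inequality. So $V$ has the structure $\V$.

For the constraint \eqref{curl}, write $x=(x_0,x')$ and $\beta=(\beta_0,\beta')$. We take the test potentials $\beta_0=\operatorname{div}u$, $\beta'=\nabla'\varphi$. We define $\Pi$ as the pointwise projection on the matrices of the form $\beta e_m$, followed by
\[
(\beta_0,\beta')\mapsto(\beta_0,\nabla'\Delta'^{-1}\operatorname{div}'\beta').
\]
Then \eqref{H} follows as above, using spectra which avoid $\{\xi'=0\}$. Let $\beta\in L^{m,q}$ satisfy \eqref{curl} on a cube. The Poincar\'e inequality in $x'$ and interpolation give $\beta'=\nabla'\varphi$ with $\varphi\in L^{m,q}$. The potential $(\zeta\beta_0,\nabla'(\zeta\varphi))$ is in $L^{m,q}$ and is fixed by $\Pi$, so it lies in $\V^q$. It agrees with $\beta$ on any open set where $\zeta=1$.

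\section{A Mean Value Property}

\begin{Lm}\label{newton}
If $|y|<\rho$, then $\int_{|x|=\rho}E(y-x)\,d\mathcal H^{m-1}(x)=0$.
\end{Lm}
\pf{Lemma \ref{newton}} The integral is real analytic in $y\in B_\rho(0)$. So it suffices to show that every $\p^\alpha E$ has mean zero on spheres centred at the origin. If $|\alpha|$ is even, then $\p^\alpha E$ is odd.

If $|\alpha|$ is odd, then $|x|^{|\alpha|-1}$ is a polynomial which is annihilated by $\p^\alpha$. By the Leibniz rule, $|x|^{|\alpha|-1}\p^\alpha E$ is therefore, away from $0$, the divergence of a field which is homogeneous of degree $1-m$. The flux of such a field through $\p B_r(0)$ does not depend on $r$. So $|x|^{|\alpha|-1}\p^\alpha E$ has integral zero on every annulus, and hence on every sphere.\epf

\end{document}
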